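\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathrm{E}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\Law}{\operatorname{Law}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\jp}[1]{\langle #1\rangle}

\begin{document}

\title[Ergodicity of stochastic delay equations]{Ergodicity of stochastic delay equations without H\"older continuity in the delayed variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider uniformly elliptic stochastic delay equations whose diffusion matrix is a uniformly continuous function of the present value and of finitely many past values. H\"older continuity, of any positive order, is required only in the present value, and the drift may be merely measurable in all these values. Under the Veretennikov--Khasminskii condition we prove that there is a unique invariant measure and that it is approached at the rates known for equations without delay. Earlier results need a H\"older exponent greater than $1/2$, in the past values as well. We also prove that the whole future of the solution, observed at discrete times, converges in total variation, although the segment process in general does not. Both results come from a Harris-type theorem that uses no contracting metric. Its main hypothesis is that $m$ values of the next segment can be simulated from $o(m)$ randomly chosen values of the current one.
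\end{abstract}

\maketitle

\section{Introduction}

This paper is about the long-time behavior of stochastic delay equations with irregular coefficients. We prove a new ergodic theorem for Markov chains on a space of paths. We use it to remove the H\"older condition on the delayed arguments from the ergodic theory of equations with finitely many delays in the noise, and to recover convergence in total variation for discrete observations.

For a nondegenerate diffusion without delay, the rate of convergence to equilibrium is determined by the drift at infinity. Under the Veretennikov--Khasminskii condition it is exponential, subexponential or polynomial, in total variation \cite{Ver,Mal,DFG}. This theory does not rely on Lipschitz coefficients, because ellipticity makes the transition probabilities overlap.

A delay in the noise destroys the overlap. The standard example is
\begin{equation}\label{example}
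dX(t)=-cX(t)\,dt+g(X(t-1))\,dW(t),
\end{equation}
where $c>0$ and $g$ is continuous, strictly increasing, bounded and bounded away from zero. The quadratic variation of any later segment reveals the initial one \cite{Sch}. Hence solutions with different initial conditions have mutually singular segments at all times.

Hairer, Mattingly and Scheutzow \cite{HMS} showed that such equations nevertheless converge weakly if the diffusion coefficient is Lipschitz. Their version of Harris' theorem gives exponential rates in a Wasserstein metric. Butkovsky \cite{Bu} proved the subgeometric version and deduced that the Veretennikov--Khasminskii rates persist in the presence of a delay. His general bounds were sharpened by Durmus, Fort and Moulines \cite{DFM}, and further Lyapunov functions were found by Butkovsky and Scheutzow \cite{BS}. The weakest regularity assumption that we know of is due to Kulik and Scheutzow \cite{KS}, who allow a diffusion coefficient that is H\"older continuous of order $\beta>1/2$.

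All these results need a metric that is not expanded by the dynamics. It is obtained by steering one solution toward another, and the exponent $1/2$ is the limit of this construction. The diffusion coefficients of two solutions at distance $\varepsilon$ differ by $\varepsilon^\beta$. Keeping the solutions at that distance takes a drift of size $\varepsilon^{2\beta-1}$, which is small only if $\beta>1/2$. The same method has a threshold at $3/4$ for the stochastic heat equation, where Han \cite{Han} has recently obtained uniqueness in law for every positive H\"older exponent. For \eqref{example} uniqueness in law is obvious. But as far as we know, uniqueness of the invariant measure has not been proved for general continuous $g$, or even for H\"older exponents $\beta\le1/2$.

We prove it here, together with the rates of \cite{Bu}, for systems with any finite number of delays and any modulus of continuity in the delayed values (Theorem~\ref{thm:sdde}). We also show that the failure of convergence in total variation is caused by continuous observation. The law of the infinite sequence $X(t),X(t+\Delta),X(t+2\Delta),\dots$ does converge in total variation, at the same rate, and the sampled stationary solution is absolutely regular. We are not aware of such a statement even for smooth coefficients.

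The proof does not bring two trajectories together. Consider \eqref{example} without the drift. Given the past, an increment of $X$ over a short interval is Gaussian, and its variance is proportional to an average of $g^2(X(u-1))$. A coarse grid of past values determines this average up to a small error. The increment can then be sampled \emph{exactly} by an algorithm that usually reads nothing more, and occasionally reads the past at a few random times. Thus $m$ values of one segment are produced from $o(m)$ values of the preceding one. We show that this property implies an inequality of Doeblin--Fortet type \cite{DF}, for a norm that measures how hard a functional is to estimate by Monte Carlo. This inequality replaces the contracting metric (Theorem~\ref{thm:main}), and plays the part of the gradient bound in \cite{HM}.

Several ingredients come from the literature on simulation. Exact sampling from a law whose parameter is accessible only through random samples is the Bernoulli factory problem \cite{KO}; see \cite{BZ} for its use for diffusions. We use a variant of the Poisson estimator \cite{BPRF}, and we randomize the parametrix series in the spirit of \cite{BKH}. Exploring backward in time the sites on which a sample depends is familiar from perfect simulation \cite{CFF}.

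Our theorem does not contain those of \cite{Bu,KS}, where the diffusion coefficient may be an arbitrary sufficiently regular functional of the segment. We also leave open whether continuity in the delayed values can be weakened to measurability.

Section~2 states the general theorem. Section~3 applies it to delay equations. The general theorem and the two lemmas needed for the application are proved in Section~4.

\section{Main results}

Fix $r>0$ and let $\C=C([-r,0];\R^d)$ with the supremum norm $\|\cdot\|$. We write $[x]$ for the H\"older seminorm of order $1/4$ of a path $x$, and $[x]_I$ for this seminorm on an interval $I$. Let $\W$ be the Wasserstein distance associated with the metric $1\wedge\|x-y\|$, and let $\TV(\mu,\nu)=\sup_A|\mu(A)-\nu(A)|$. For a set $S$ of times, $x|_S$ is the restriction of $x$ to $S$, and $\mu|_S$ is the image of $\mu$ under this restriction.

Let $(X_n)$ be a Markov chain on $\C$ with transition kernel $P$. We fix two functions on $\C$. The first is $V(x)=U(x(0))$, where $U\colon\R^d\to[1,\infty)$ is continuous and tends to infinity at infinity. The second is a lower semicontinuous function $G\colon\C\to[1,\infty]$ with $G(x)\ge[x]^8$. The sets $\{G+V\le A\}$ are then compact. Put $\|F\|_V=\sup|F|/V$.

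\begin{definition}
A \emph{procedure of size $m$} is a random function on $\C$, with values in a Euclidean space, of the form
\[
\Psi(x)=\psi\bigl(\omega,x(0),x(t_1(\omega)),\dots,x(t_l(\omega))\bigr),\qquad l\le m.
\]
Here $\psi$ and the times $t_i\in[-r,0]$ are measurable, and $\omega$ is a random element whose law does not depend on $x$. When $\Psi$ is applied to a random path, $\omega$ is taken independent of that path.
\end{definition}

\begin{definition}
The kernel $P$ is \emph{compressing} with exponent $\gamma\in(0,1/4]$ if the following holds for every $\varepsilon>0$ and all sufficiently large $m$. For each procedure $\Psi$ of size $m$ there is a procedure $\Psi'$ of size $\varepsilon m$ such that
\[
\TV\bigl(\Law_x\Psi(X_1),\Law\Psi'(x)\bigr)\le m^{-\gamma}\qquad\text{whenever }G(x)\le m.
\]
\end{definition}

The next notion takes the place of the $d$-small sets of \cite{HMS,Bu}.

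\begin{definition}
A Borel set $\mathcal A\subset\C$ is \emph{sample-small} if there is $K_0<\infty$ with the following property. For all $m\ge1$ and $\eta>0$ there are $\rho\in(0,1)$ and a probability kernel $(\nu_x)_{x\in\mathcal A}$ such that
\[
P(x,\cdot)\ge\rho\nu_x,\qquad \nu_x(GV^2)\le K_0,\qquad \TV(\nu_x|_S,\nu_y|_S)\le\eta
\]
for all $x,y\in\mathcal A$ and all $S\subset[-r,0]$ with $|S|\le m$.
\end{definition}

Finally we describe the test functions. For $\chi>0$ and a Borel function $F$ on $\C$, let $\|F\|_\chi$ be the infimum of those $b\ge\|F\|_V$ for which the following is true. For every integer $m\ge1$ there is a real procedure $\Psi$ of size $m$ with
\begin{equation}\label{norm}
|F(x)-\E\Psi(x)|\le b\,m^{-\chi}V(x),\qquad \E\Psi(x)^2\le b^2V(x)^2\qquad\text{whenever }G(x)\le m.
\end{equation}
We shall not need a triangle inequality for $\|\cdot\|_\chi$. As in \cite{DFMS,Bu}, set $H_\varphi(u)=\int_1^u dv/\varphi(v)$.

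\begin{theorem}\label{thm:main}
Assume that the following conditions hold with some $K\ge1$.
\begin{enumerate}
\item $PV\le V-\varphi\circ V+K$, where $\varphi\colon\R_+\to\R_+$ is concave, differentiable and increasing to infinity, and $\varphi(0)=0$.
\item $P(GV^2)\le KV^2$.
\item $P$ is compressing with exponent $\gamma$.
\item The sublevel sets of $V$ are sample-small.
\end{enumerate}
Then $P$ has exactly one invariant probability measure $\pi$, and $\pi(\varphi\circ V)\le K$. For every $\chi\in(0,\gamma/2]$ there are $C_1,C_2>0$ such that
\begin{equation}\label{rate}
|P^nF(x)-\pi(F)|\le C_1\bigl(\|F\|_\infty+\|F\|_\chi\bigr)\frac{\varphi(V(x))}{\varphi(H_\varphi^{-1}(C_2n))}
\end{equation}
for all bounded Borel $F$, all $x\in\C$ and all $n\ge0$.
\end{theorem}

\begin{remark}\label{rem:tests}
If $G(x)\le m$, then polygonal interpolation at $m+1$ equally spaced times approximates $x$ within $Cm^{-1/8}$. Since $\chi\le1/8$, we get $\|F\|_\chi\le C$ for all $1$-Lipschitz $F$ with $|F|\le1$. By Kantorovich duality, \eqref{rate} therefore bounds $\W(P^n(x,\cdot),\pi)$.

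If $F$ is a Borel function of $m$ values of the path and $|F|\le1$, then $\|F\|_\chi\le m^\chi$. Indeed, one can use $\Psi=0$ for sizes below $m$ and $\Psi=F$ for the others. So \eqref{rate} also bounds the total variation distance between finite-dimensional distributions.
\end{remark}

\begin{remark}
The kernel $P$ is not assumed to be Feller, and in Section~3 it need not be.
\end{remark}

\begin{proof}[Sketch of the proof of Theorem~\ref{thm:main}]
Compression turns an estimator of $F$ into a much cheaper estimator of $PF$. We spend one part of the saving on reducing the bias. We spend the other on averaging independent copies, which reduces the variance. This gives
\[
\|PF\|_\chi\le\eta\|F\|_\chi+C_\eta\|PF\|_V
\]
for every $\eta>0$ (Lemma~\ref{lem:DF}). Next we run two copies of the chain until they are drawn from measures $\nu_x$ and $\nu_y$. These may be mutually singular, but a function of moderate norm can hardly distinguish them. So the oscillation of $P^nF$ is bounded by a tail probability plus a small multiple of the norms at earlier times (Lemma~\ref{lem:coupling}). The two inequalities are combined by induction.
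\end{proof}

\section{Examples and applications}

\subsection{Stochastic delay equations}
Let $0<r_1<\dots<r_k\le r$ and write $X_t(s)=X(t+s)$, $s\in[-r,0]$. Consider the equation
\begin{equation}\label{sdde}
dX(t)=f(X_t)\,dt+g\bigl(X(t),X(t-r_1),\dots,X(t-r_k)\bigr)\,dW(t),\qquad X_0=x\in\C.
\end{equation}
Let $a=gg^T$. We write its arguments as $(w,v)\in\R^d\times\R^{dk}$, and we put $\jp w=(1+|w|^2)^{1/2}$. We assume that the following conditions hold for some $\beta\in(0,1]$, $K\ge1$, $\varkappa>0$ and $p,\alpha\ge0$.
\begin{itemize}
\item[(A1)] The matrix $a$ is uniformly continuous, $K^{-1}I\le a\le KI$, and
\[
|a(w,v)-a(w',v)|\le K|w-w'|^\beta.
\]
\item[(A2)] $f(x)=f_0(x(0),x(-r_1),\dots,x(-r_k);x)$, where $f_0$ is a Borel function on $\R^d\times\R^{dk}\times\C$ with
\[
|f_0(w,v;x)-f_0(w,v;y)|\le K\|x-y\|^\beta\qquad\text{for }\|x-y\|\le1.
\]
\item[(A3)] $|f(x)|\le K\jp{x(0)}^p$, where $p=0$ if $\alpha\le1$, and the Veretennikov--Khasminskii condition holds:
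\[
f(x)\cdot x(0)\le-\varkappa|x(0)|^\alpha\qquad\text{for }|x(0)|\ge K.
\]
\end{itemize}
For instance, the drift may be the sum of a measurable function of finitely many values and a bounded H\"older functional of the whole segment. Below, $C$ and $c$ denote positive constants that may change from line to line.

Without the drift, \eqref{sdde} is an ordinary equation with time-dependent coefficients on each interval of length $r_1$. It is therefore weakly well posed \cite[Theorem~7.2.1]{SV}. The drift is added by Girsanov's theorem and localization. There is no explosion, since by (A3) the drift of $\jp{X(t)}$ is bounded from above and its martingale part has bounded coefficients. So the segments form a Markov process, whose kernels we denote by $P^t$.

Given an invariant measure $\pi$, put
\[
\mathcal D_m(t,x)=\sup_S\TV\bigl(\Law_x(X(t+s))_{s\in S},\ \Law_\pi(X(s))_{s\in S}\bigr).
\]
The supremum is over all sets $S\subset[0,\infty)$, finite or infinite, with at most $m$ points in every interval of length one. Let
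\[
\mathcal E_\chi(t,x)=\W(P^t(x,\cdot),\pi)+\sup_{m\ge1}m^{-\chi}\mathcal D_m(t,x).
\]
Set also $\Lambda=\sup\Tr a$ and $\lambda_+=\sup_{w\ne0,\,v}\,w\cdot a(w,v)w/|w|^2$.

\begin{theorem}\label{thm:sdde}
Assume \textup{(A1)--(A3)}. If $\alpha=0$, assume also that $\varkappa>\Lambda/2$. Then \eqref{sdde} has exactly one invariant probability measure $\pi$, and the following statements hold for every $\chi>0$.
\begin{enumerate}
\item[(i)] If $\alpha>0$ and $\bar\alpha=\alpha\wedge1$, then there are $C_1,C_2>0$ such that
\[
\mathcal E_\chi(t,x)\le C_1\exp\bigl\{C_1|x(0)|^{\bar\alpha}-C_2t^{\bar\alpha/(2-\bar\alpha)}\bigr\},\qquad x\in\C,\ t>0.
\]
\item[(ii)] If $\alpha=0$ and $\varkappa_0=(\varkappa-\Lambda/2)/\lambda_+$, then for every $\varepsilon\in(0,\varkappa_0)$ there is $C_1$ such that
\[
\mathcal E_\chi(t,x)\le C_1\jp{x(0)}^{2\varkappa_0}\,t^{-\varkappa_0+\varepsilon},\qquad x\in\C,\ t>0.
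\]
\item[(iii)] For every $\Delta>0$ the sequence $(X(j\Delta))_j$ is absolutely regular under $\P_\pi$. Its mixing coefficients decay at the rate given in \textup{(i)} or \textup{(ii)}.
\end{enumerate}
\end{theorem}

We shall apply Theorem~\ref{thm:main} to the kernel $P^T$, with
\[
T=2r+2,\qquad G(x)=\bigl(\jp{x(0)}^p+[x]\bigr)^{16},\qquad\gamma=\beta/17.
\]
The above description of $\jp{X(t)}$ and Kolmogorov's criterion show that
\begin{equation}\label{apriori}
\sup_{0\le t\le T}\jp{X(t)}^p+[X]_{[0,T]}\le C\jp{x(0)}^p+\zeta,
\end{equation}
where every moment of $\zeta$ is bounded uniformly in $x$. The following two lemmas are proved in Section~4 under (A1)--(A3). The first is the heart of the paper.

\begin{lemma}\label{lem:compress}
For every $\varepsilon\in(0,1)$ and all sufficiently large $m$ the following holds. For each $S\subset(0,T]$ with $|S|\le m$ there is a procedure $\Psi$ of size $\varepsilon m$, depending measurably on $S$, such that
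\[
\TV\bigl(\Law_xX|_S,\Law\Psi(x)\bigr)\le m^{-\gamma}\qquad\text{whenever }G(x)\le m.
\]
\end{lemma}

\begin{lemma}\label{lem:small}
If $U(w)\le Ce^{|w|}$, then the sublevel sets of $V$ are sample-small for $P^T$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:sdde}]
We may assume $\chi\le\gamma/2$. A procedure of size $m$ applied to $X_T$ reads $X$ at no more than $m+1$ times in $(0,T]$. So Lemma~\ref{lem:compress} gives condition (3) of Theorem~\ref{thm:main}. Lemma~\ref{lem:small} gives (4) for each of the functions $U$ below.

\emph{Step 1: conditions (1) and (2) for $\alpha\le1$.} We use the Lyapunov functions of \cite[Theorem~3.3]{Bu}. For $\alpha\in(0,1]$ let $U(w)=\exp(c_0\jp w^\alpha)$ with a small $c_0\in(0,1]$. For $\alpha=0$ let $U(w)=\jp w^q$ with $q=2+2(\varkappa_0-\varepsilon)$. By It\^o's formula, for large $|w|=|X(t)|$ the drift of $U(X(t))$ is at most
\[
-cU(w)|w|^{2\alpha-2}\qquad\text{and}\qquad q|w|^{q-2}\bigl(-\varepsilon\lambda_++o(1)\bigr),
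\]
respectively. Hence
\[
\E_xV(X_t)\le V(x)-\E_x\int_0^t\varphi_0(V(X_s))\,ds+Ct.
\]
Here $\varphi_0$ has the properties listed in (1), and for large $u$ it equals $cu(\log u)^{2-2/\alpha}$ or $cu^{1-2/q}$.

The drift $f$ is bounded, so all exponential moments of $\sup_{0\le t\le T}|X(t)-x(0)|$ are bounded uniformly in $x$. Also $U(w+z)\le CU(w)e^{|z|}$ for all $w,z$. Together with \eqref{apriori} this gives (2). It also shows that $V(X_t)\ge cV(x)$ on $[0,T]$ with probability at least $1/2$. By concavity, (1) holds with $\varphi=c\varphi_0$.

\emph{Step 2: conditions (1) and (2) for $\alpha>1$.} Let $U(w)=e^{\jp w}$. For $l=1$ and $l=4$ the drift of $U(X(t))^l$ is at most $U(w)^l(C-c\jp w^{\alpha-1})$, where $w=X(t)$. The case $l=1$ gives (1) with a linear $\varphi$.

Now let $\varrho=\jp{x(0)}$ be so large that $A:=c(\varrho/2)^{\alpha-1}-C\ge1$. Considering $\jp w\ge\varrho/2$ and $\jp w<\varrho/2$ separately, we bound the drift of $U^4$ by $-AU^4+(A+C)e^{2\varrho}$. Thus
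\[
\E_xV(X_T)^4\le(e^{-AT}+Ce^{-2\varrho})V(x)^4.
\]
The factor on the right decays faster than any power of $\varrho$, while $\E_xG(X_T)^2\le C\varrho^{32p}$ by \eqref{apriori}. For bounded $\varrho$ both expectations are bounded. The Cauchy--Schwarz inequality gives (2).

\emph{Step 3: functions of the sampled future.} Let $S\subset[0,NT]$ have at most $m_0$ points in every interval of length one. Let $F(x)=\E_x\psi(X|_S)$, where $|\psi|\le1$. We claim that
\begin{equation}\label{future}
\|F\|_\chi\le Cm_0^\chi,
\end{equation}
with $C$ independent of $N$, $S$ and $\psi$.

Let $m\ge C_0m_0$, where $C_0$ is a large constant, and put $m_j=2^jm$. Going backward from $j=N$, we construct a procedure $\Psi_j$ of size $m_j$ which, applied to $X_{jT}$, imitates $X|_{S\cap(jT,\infty)}$. The procedure $\Psi_N$ has empty output. The times read by $\Psi_{j+1}$ and the points of $S\cap(jT,(j+1)T]$ number at most $3m_j$. We simulate the values at these times by Lemma~\ref{lem:compress}, with $3m_j$ and $1/3$ in place of $m$ and $\varepsilon$, and then run $\Psi_{j+1}$ on the result. This defines $\Psi_j$.

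By (2) and (1),
\[
\E_xG(X_{jT})^{1/2}\le\sqrt K\,\E_xV(X_{(j-1)T})\le\sqrt K\,(V(x)+Kj),\qquad j\ge1.
\]
So for $G(x)\le m$ the law of $\Psi_0(x)$ differs from that of $X|_{S\setminus\{0\}}$ by at most
\[
\sum_{j\ge0}m_j^{-\gamma}+\sum_{j\ge1}\P_x\bigl(G(X_{jT})>m_j\bigr)\le Cm^{-\gamma}V(x).
\]
Applying $\psi$ to the output, and to $x(0)$ if $0\in S$, we obtain \eqref{norm} with $b=C$. For $m<C_0m_0$ we use the zero procedure. This proves \eqref{future}.

\emph{Step 4: conclusion.} By Theorem~\ref{thm:main}, $P^T$ has a unique invariant measure $\pi$. The measure $\pi P^t$ is also invariant for $P^T$, so it equals $\pi$. Write $t=nT+t'$ with $0\le t'<T$. Then \eqref{rate}, Remark~\ref{rem:tests} and \eqref{future} give
\begin{equation}\label{Ebound}
\mathcal E_\chi(t,x)\le\frac{C\,\E_x\varphi(V(X_{t'}))}{\varphi(H_\varphi^{-1}(cn))}.
\end{equation}
Here we used that the total variation distance for an infinite $S$ is the supremum of the distances for its finite subsets. By Jensen's inequality the numerator is at most $C\varphi(V(x))$. The denominator is at least $c\exp(cn^{\bar\alpha/(2-\bar\alpha)})$ if $\alpha>0$, and at least $c(1+n)^{(q-2)/2}$ if $\alpha=0$. This proves (i) and (ii).

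By the Markov property, the $j$th coefficient of absolute regularity is at most $\int\mathcal D_m(j\Delta,x)\,\pi(dx)$ with $m=\lceil1/\Delta\rceil+1$. Integrating \eqref{Ebound} and using $\pi(\varphi\circ V)<\infty$, we obtain (iii).
\end{proof}

\subsection{An equation with the reconstruction property}

\begin{example}
Return to \eqref{example}. A bounded monotone continuous function is uniformly continuous, so (A1)--(A3) hold with $\alpha=2$ and $p=1$. Hence there is a unique invariant measure and the convergence is exponential, whatever the modulus of continuity of $g$.

The segments of solutions with different initial conditions are mutually singular. Therefore the factor $m^{-\chi}$ in $\mathcal E_\chi$ cannot be omitted. Moreover, the path of the stationary solution after any time $t$ determines its path before $t$, so this process is not strongly mixing. Yet each of its discrete samples $(X(j\Delta))_j$ is absolutely regular at an exponential rate.
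\end{example}

\section{Proofs of the main results}

\subsection{The general theorem}
In this subsection the conditions of Theorem~\ref{thm:main} hold and $\chi\in(0,\gamma/2]$ is fixed. To \emph{truncate} a number at level $L$ means to project it onto $[-L,L]$. This changes the mean of a random variable $Y$ by at most $\E Y^2/L$.

\begin{lemma}\label{lem:trunc}
Let $\|F\|_\chi<b$ and $m\ge1$. There is a real procedure $Y$ of size $m$ such that, for every random path $\xi$ with $\E[G(\xi)V(\xi)^2]\le D^2$,
\[
|\E F(\xi)-\E Y(\xi)|\le4bDm^{-\chi},\qquad \E Y(\xi)^2\le2b^2D^2.
\]
\end{lemma}

\begin{proof}
Truncate the procedure in \eqref{norm} at level $m^\chi bV(x)$. This is possible because a procedure reads $x(0)$. On $\{G\le m\}$ we get $|F-\E Y|\le2bm^{-\chi}V$ and $\E Y^2\le b^2V^2$. On $\{G>m\}$ both $|F|$ and $|Y|$ are at most $m^\chi bV$. It remains to use $\E[V(\xi)^2;G(\xi)>m]\le D^2/m$ and $\chi\le1/4$.
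\end{proof}

\begin{lemma}\label{lem:DF}
For every $\eta>0$ there is $C_\eta$ such that, for all bounded Borel $F$ and all $z\in\R$,
\[
\|PF-z\|_\chi\le\eta\|F\|_\chi+C_\eta\|PF-z\|_V.
\]
\end{lemma}

\begin{proof}
Choose integers $Q$ and $J$ with $8\sqrt KQ^{-\chi}+2\sqrt{K/J}\le\eta$. Let $l_0\ge1$ be such that the compression property holds with $\varepsilon=1/(QJ)$ for all $m\ge l_0$. Let $b>\|F\|_\chi$, let $l\ge l_0$ and put $m=Ql$.

Take $Y$ from Lemma~\ref{lem:trunc}. By (2), that lemma applies to $\xi=X_1$ under $\P_x$ with $D=\sqrt KV(x)$. Compress $Y$ to a procedure of size $l/J$, and truncate the result at level $m^\chi bD$. Call the new procedure $Y'$. If $G(x)\le l$, then the compression error is at most $m^{-2\chi}$, and so
\[
|\E Y'(x)-\E_xY(X_1)|\le2m^\chi bD\cdot m^{-2\chi}+\frac{2b^2D^2}{m^\chi bD}=4bDm^{-\chi},\qquad \E Y'(x)^2\le3b^2D^2.
\]

Let $\Psi$ be the average of $J$ independent copies of $Y'$, minus $z$. It has size $l$. For $G(x)\le l$,
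\begin{align*}
|PF(x)-z-\E\Psi(x)|&\le8bDm^{-\chi}\le\eta b\,l^{-\chi}V(x),\\
(\E\Psi(x)^2)^{1/2}&\le|PF(x)-z|+8bDm^{-\chi}+2bD/\sqrt J\le\bigl(\|PF-z\|_V+\eta b\bigr)V(x).
\end{align*}
For $l<l_0$ we use the zero procedure. The lemma follows with $C_\eta=l_0^\chi$.
\end{proof}

Put $R=H_\varphi^{-1}$. Then $R(0)=1$ and $R'=\varphi(R)$. Hence $R$ is convex and $\log R$ is concave, and in particular $R(s+t)\le R(s)R(t)$.

\begin{lemma}\label{lem:coupling}
For every $\eta>0$ there is $c\in(0,1/2]$ with the following property. For all $x,y\in\C$ there is a random integer $\tau\ge1$ such that
\begin{equation}\label{tau}
\E R(c\tau)\le2R(1)\bigl(V(x)+V(y)\bigr)
\end{equation}
and, for all bounded Borel $F$ and all $n$,
\begin{equation}\label{renewal}
|P^nF(x)-P^nF(y)|\le2\|F\|_\infty\P(\tau>n)+\eta\,\E[b_{n-\tau};\tau\le n],
\end{equation}
where $b_j=\inf_{z\in\R}\|P^jF-z\|_\chi$.
\end{lemma}

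It is important that the right side of \eqref{tau} does not depend on $\eta$.

\begin{proof}
Choose $A$ with $\varphi(A)\ge4K$. Apply the definition of a sample-small set to $\{V\le A\}$, with $m+1$ points and accuracy $\eta'$. Lemma~\ref{lem:trunc} and the Cauchy--Schwarz inequality give
\[
|\nu_{x'}(F)-\nu_{y'}(F)|\le\sqrt{K_0}\,\bigl(8m^{-\chi}+4\sqrt{\eta'}\bigr)\|F\|_\chi,\qquad x',y'\in\{V\le A\}.
\]
Fix $m$ and $\eta'$ so that the right side is at most $\eta\|F\|_\chi$. This fixes $\rho$.

Let $\bar V(x,y)=V(x)+V(y)$ and $\mathcal L=\{\bar V\le A\}$. We couple two copies $(X_n,Y_n)$ of the chain started from $(x,y)$. Outside $\mathcal L$ they move independently. In $\mathcal L$ we toss a coin with success probability $\rho$. On success the next states are drawn from $\nu_{X_n}$ and $\nu_{Y_n}$, and otherwise from the normalized remainders of the transition probabilities. Let $\tau$ be the first time at which the states result from a success. Stop the martingale $P^{n-j}F(X_j)-P^{n-j}F(Y_j)$ at $\tau\wedge n$, and condition on $\tau$ and on the states at time $\tau-1$. This gives \eqref{renewal}.

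To prove \eqref{tau} we argue as in \cite{DFMS}. Since $\varphi$ is subadditive, outside $\mathcal L$ the conditional mean of the next value of $\bar V$ is at most $\bar V-\varphi(\bar V)/2$. Put $\Phi_j(u)=R(H_\varphi(u)+j/2)$. This function is increasing. It is concave, because $\Phi_j'=\varphi(\Phi_j)/\varphi(u)$ has logarithmic derivative $(\varphi'(\Phi_j)-\varphi'(u))/\varphi(u)\le0$. Concavity of $H_\varphi$ gives $\Phi_{j+1}(u-\varphi(u)/2)\le\Phi_j(u)$. So $\Phi_j(\bar V(X_j,Y_j))$ is a supermartingale until the pair enters $\mathcal L$.

Let $0\le\sigma_1<\sigma_2<\cdots$ be the times spent in $\mathcal L$. We conclude that
\[
\E R(\sigma_1/2)\le\bar V(x,y),\qquad \E\bigl[R((\sigma_{j+1}-\sigma_j)/2)\mid\mathcal F_{\sigma_j}\bigr]\le R(1/2)(A+2K).
\]
By convexity $R(ct)\le1+2cR(t/2)$ for $c\le1/2$. Hence, for small $c$,
\[
\E\bigl[R(c(\sigma_{j+1}-\sigma_j));\ \text{the $j$th toss fails}\mid\mathcal F_{\sigma_j}\bigr]\le1-\rho/2.
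\]
Submultiplicativity now gives
\[
\E R(c\tau)\le\bar V(x,y)\sum_{j\ge0}(1-\rho/2)^j\rho R(1)=2R(1)\bar V(x,y).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\|F\|_\infty+\|F\|_\chi\le1$. Let $o$ be the zero path and $a_n=\|P^nF-P^nF(o)\|_V$. By Lemma~\ref{lem:DF} there is $C'$ such that
\[
b_n\le\frac{b_{n-1}}{4R(1)}+C'a_n.
\]
Put $C''=2R(1)(1+V(o))$ and apply Lemma~\ref{lem:coupling} with $y=o$ and $\eta=1/(4C'C'')$. Let $B_n=\max_{j\le n}R(cj)b_j$. Using $R(cn)\le R(c\tau)R(c(n-\tau))$ on $\{\tau\le n\}$, we get
\[
R(cn)a_n\le C''(2+\eta B_{n-1}),\qquad R(cn)b_n\le\tfrac12B_{n-1}+2C'C''.
\]
Since $B_0\le1$, the sequences $B_n$ and $R(cn)a_n$ are bounded by a constant independent of $F$. By concavity, $1\wedge(u/v)\le\varphi(u)/\varphi(v)$ for $u,v>0$. As $|F|\le1$, it follows that
\begin{equation}\label{pair}
|P^nF(x)-P^nF(y)|\le C\,\frac{\varphi(V(x))+\varphi(V(y))}{\varphi(R(cn))}.
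\end{equation}

We now construct $\pi$. Let $\mu_N=N^{-1}\sum_{j=1}^NP^j(o,\cdot)$. Summing (1) gives
\[
\sum_{j=0}^NP^j(\varphi\circ V)(o)\le V(o)+(N+1)K.
\]
Together with (2) this shows that $\sup_N\mu_N(G+V>A)\to0$ as $A\to\infty$. So a subsequence of $(\mu_N)$ converges weakly to a measure $\pi$. By lower semicontinuity, $\pi(G<\infty)=1$ and $\pi(\varphi\circ V)\le K$.

Integrate \eqref{pair} against $\mu_N(dy)$. Since $\mu_N(P^nF)-\mu_N(F)\to0$ as $N\to\infty$, we obtain
\begin{equation}\label{cesaro}
\limsup_{N\to\infty}|P^nF(x)-\mu_N(F)|\le C\,\frac{\varphi(V(x))}{\varphi(R(cn))}.
\end{equation}
Let $\mathcal T$ be the class of bounded Borel $F$ with $\|F\|_\chi<\infty$. By \eqref{cesaro}, $\mu_N(F)$ converges for every $F\in\mathcal T$. We claim that the limit is $\pi(F)$.

By Remark~\ref{rem:tests}, $\mu_N|_S$ converges setwise for every finite $S$. The limit is a measure by the Vitali--Hahn--Saks theorem, so it equals $\pi|_S$. By dominated convergence, the claim holds for the mean of any bounded procedure. For a general $F\in\mathcal T$, average $m$ independent copies of the procedure in \eqref{norm} and truncate at level $\|F\|_\infty$. The mean of the result differs from $F$ by at most $b(m^{-\chi}+m^{-1/2})V$ on $\{G\le m\}$. As $m\to\infty$ these means converge to $F$ boundedly, and uniformly on each set $\{G+V\le A\}$. The claim follows.

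Now \eqref{cesaro} is \eqref{rate}. By Lemma~\ref{lem:DF}, $P$ maps $\mathcal T$ into itself, so $\pi(PF)=\lim\mu_N(PF)=\pi(F)$ for $F\in\mathcal T$. Since $\mathcal T$ contains the bounded Lipschitz functions, $\pi$ is invariant. It is unique because $P^n(x,\cdot)\to\pi$ weakly for every $x$.
\end{proof}

\subsection{Simulation of one increment}
We first recall Levi's parametrix. Consider a diffusion on a bounded time interval with a bounded Borel drift $b(t,w)$. Suppose that its diffusion matrix $A(t,w)$ is continuous, bounded, uniformly elliptic and $\beta$-H\"older in $w$, uniformly in $t$. Let $q_\Sigma$ be the centered Gaussian density with covariance $\Sigma$, and put
\begin{align*}
Z(s,w;t,z)&=q_\Sigma(z-w),\qquad\Sigma=\int_s^tA(u,z)\,du,\\
D(s,w;t,z)&=\tfrac12\Tr\bigl[(A(s,w)-A(s,z))\nabla_w^2Z\bigr]+b(s,w)\cdot\nabla_wZ.
\end{align*}
Then $|D|\le C(t-s)^{\beta/2-1}q_{C(t-s)I}(z-w)$. Write
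\[
(Z*D)(s,w;t,z)=\int_s^t\!\!\int Z(s,w;u,w')D(u,w';t,z)\,dw'\,du.
\]
Apply It\^o's formula to $(u,w)\mapsto\int Z(u,w;t,z)\psi(z)\,dz$ with a smooth compactly supported $\psi$. This shows that the transition kernel $\mathsf p$ satisfies $\mathsf p=Z+\mathsf p*D$. By iteration it has the density
\begin{equation}\label{levi}
\mathsf p=\sum_{j\ge0}Z*D^{*j}.
\end{equation}

In the next lemma the coefficients depend on time through a continuous path $y\colon[0,1]\to\R^{dk}$, which may be read only at finitely many times.

\begin{lemma}\label{lem:step}
Let $\varepsilon\in(0,1)$ and $N\ge1$. There are $\delta>0$, a random element $\omega$ and a finite set $Q=Q(\omega)\subset[0,1]$ with
\[
\E|Q|\le\varepsilon,\qquad\E|Q|^2<\infty,
\]
such that the following holds. Let $0<\theta\le\delta$. Let a continuous symmetric matrix $A(z,v)$ and a Borel vector $b(z,v)$ satisfy
\[
|A-I|\le\delta,\qquad|A(z,v)-A(z',v)|\le\theta|z-z'|^\beta,\qquad|b|\le\theta.
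\]
Let $\xi$ be the diffusion with $\xi(0)=0$, drift $b(\cdot,y(u))$ and diffusion matrix $A(\cdot,y(u))$. Then there is a function of $\omega$ and $y|_Q$ whose law, for every $y$, is within $\theta^N$ of $\Law\xi(1)$ in total variation. This function is jointly measurable in any parameter on which $A$ and $b$ depend measurably.
\end{lemma}

\begin{proof}
Here $|\cdot|$ is the operator norm. By an \emph{estimator} of a quantity we mean a random variable with that mean, computed from the values of $y$ at finitely many random times. These times will never depend on $A$, $b$, $y$ or the space variables. Estimators of a product are formed from independent estimators of the factors. To estimate a series, we choose one term at random and divide its estimator by the probability of the choice.

Put $\eta=1/(16N)$ and $\bar q_t=q_{(1+\eta)tI}$. Constants $C$ depend only on $d$, $\beta$ and $N$. We abbreviate $\mathsf p(z)=\mathsf p(0,0;1,z)$ and $Z(z)=Z(0,0;1,z)$.

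\emph{Step 1: the correction terms.} We have $\Sigma=(t-s)(I+B)$, where $B$ is the mean of $A(z,y(u))-I$ for $u$ uniform in $(s,t)$. For $l=0,1,2$, the function $B\mapsto\nabla^lq_{I+B}(z')$ is holomorphic in the entries of $B$ on a polydisc of some radius $\delta_1=\delta_1(d,N)$. If $\delta_1$ is small enough, it is bounded there by $C\bar q_1(z')/(1+|z'|)$.

In each monomial of degree $j$ of its Taylor series, replace the $j$ factors by the corresponding entries of $j$ independent samples $A(z,y(u_i))-I$. Let $\delta\le\delta_1/4$. By Cauchy's estimates, the resulting estimator of the part of degree $j$ is at most $C2^{-j}\bar q_1(z')/(1+|z'|)$ in absolute value. Choose $j\ge0$ with probability $2^{-j-1}$. After scaling we obtain estimators of $Z$ and $D$ with
\[
|\widehat Z|\le C\bar q_{t-s}(z-w),\qquad|\widehat D|\le C\theta(t-s)^{\beta/2-1}\bar q_{t-s}(z-w).
\]
Each reads $y$ at a geometric number of uniform times in $(s,t)$, and the second also reads $y(s)$.

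To estimate $(Z*D^{*j})(0,0;1,z)$, draw times $0<u_1<\dots<u_j<u_{j+1}=1$ with density proportional to $\prod_{i=1}^j(u_{i+1}-u_i)^{\beta/2-1}$. The normalizing constant is at most $C^j$. Multiply independent estimators of the $j+1$ factors, divide by the density, and integrate over the intermediate space variables. The result is bounded by $C(C\theta)^j\bar q_1(z)$. Choosing $j\ge1$ with probability $2^{-j}$, we get for small $\delta$ an estimator $\wid e(z)$ of $\mathsf p(z)-Z(z)$ with
\begin{equation}\label{corr}
|\wid e(z)|\le C\theta\,\bar q_1(z).
\end{equation}
The number of times that it reads has a fixed law with finite moments. In particular we have shown that $\mathsf p\le C\bar q_1$.

\emph{Step 2: the main term.} Write $Z(z)=q_I(z)e^{\ell(z)}$, where
\[
\ell(z)=\frac12\sum_{j\ge1}(-1)^j\Bigl(\frac{\Tr B^j}{j}-z\cdot B^jz\Bigr)
\]
and $B$ corresponds to the interval $(0,1)$. Choose $j$ with probability $2^{-j}$ and replace $B^j$ by a product of $j$ independent samples. For $\delta\le1/2$ this gives an estimator $\widehat\ell$ with $|\widehat\ell(z)|\le\lambda(z):=\delta(d+|z|^2)$. With independent copies $\widehat\ell_i$, define
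\[
Z_j(z)=q_I(z)e^{-\lambda(z)}\frac1{j!}\prod_{i=1}^j\bigl(\lambda(z)+\widehat\ell_i(z)\bigr),\qquad j\ge0.
\]
Then $Z_j\ge0$ and $\sum_j\E Z_j=Z$, and the function $Z_0=q_Ie^{-\lambda}$ does not involve $y$. Since $(2\lambda)^j/j!\le(8\delta)^je^{(d+|z|^2)/4}$, we also have
\begin{equation}\label{mass}
\int Z_j(z)\,dz\le C(8\delta)^j.
\end{equation}

\emph{Step 3: a nonnegative estimator.} Let $\mathcal B=\{z:|z|^2\le8N\log(1/\theta)\}$, and let $\delta\le1/(32N)$. On $\mathcal B$,
\[
\bar q_1/Z_0\le Ce^{(\eta/2+\delta)|z|^2}\le C\theta^{-1/2}.
\]
So \eqref{corr} gives $|\wid e|\le C\theta^{1/2}Z_0$ on $\mathcal B$.

Let $\varepsilon_1\in(0,1/2)$ and let $J$ be an independent integer with $\P(J=j)=(1-\varepsilon_1)\varepsilon_1^j$, $j\ge0$. Put
\[
\widehat{\mathsf p}=\mathbf 1_{\mathcal B}\Bigl[Z_0+\mathbf 1_{\{J\ge1\}}\Bigl(\frac{Z_J}{(1-\varepsilon_1)\varepsilon_1^J}+\frac{\wid e}{\varepsilon_1}\Bigr)\Bigr].
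\]
Then $\E\widehat{\mathsf p}=\mathsf p\mathbf 1_{\mathcal B}$. The number of times read by $\widehat{\mathsf p}$ has finite variance, and its mean is at most $C_0\varepsilon_1$ for an absolute constant $C_0\ge1$. Take $\varepsilon_1=\varepsilon/(8C_0)$. By \eqref{mass} and the bound on $\wid e$, we can then take $\delta$ so small that, surely,
\[
\widehat{\mathsf p}\ge\tfrac12Z_0\mathbf 1_{\mathcal B},\qquad\tfrac14\le\int\widehat{\mathsf p}(z)\,dz\le2.
\]

\emph{Step 4: rejection sampling.} Take independent copies $\widehat{\mathsf p}_i$ and independent uniform variables $\upsilon_i\in[0,1]$. Find the first $i$ with $\upsilon_i\le\frac12\int\widehat{\mathsf p}_i$, and output a sample from the density proportional to $\widehat{\mathsf p}_i$. The output has density
\[
\sum_{i\ge1}\Bigl(1-\frac12\int_{\mathcal B}\mathsf p\Bigr)^{i-1}\frac12\,\mathsf p\mathbf 1_{\mathcal B}=\frac{\mathsf p\mathbf 1_{\mathcal B}}{\int_{\mathcal B}\mathsf p}.
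\]
Its distance from $\mathsf p$ is $\int_{\mathcal B^c}\mathsf p\le C\theta^{2N}\le\theta^N$.

The search ends no later than the first $i$ with $\upsilon_i\le1/8$. Let $Q$ consist of all times read by the copies up to that index. This set does not depend on $A$, $b$ or $y$. It satisfies $\E|Q|\le8C_0\varepsilon_1=\varepsilon$ and $\E|Q|^2<\infty$.
\end{proof}

\subsection{The two lemmas on delay equations}

\begin{proof}[Proof of Lemma~\ref{lem:compress}]
Let $M=m^{1/16}$ and $h=T/\lceil TM^8\rceil$. We take $m$ so large that $h<r_1$. The grid $\Gamma=\{-r\}\cup(h\mathbb Z\cap[-r,T])$ has at most $C\sqrt m$ points. It divides $(0,T]$ into cells $J_i=(ih,(i+1)h]$. A bar over a path denotes its polygonal interpolation on $\Gamma$. Throughout, $G(x)\le m$, that is, $\jp{x(0)}^p+[x]\le M$.

\emph{Step 1: simplifying the drift.} By \eqref{apriori} there is $C_1$ such that, with probability at least $1-C/M$,
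\begin{equation}\label{good}
\jp{X(t)}^p+[X]_{[-r,t]}\le C_1M\qquad\text{for all }t\in[0,T].
\end{equation}
Let $\tilde f$ be the projection of $f_0$ onto the ball of radius $KC_1M$. Let $Y$ solve \eqref{sdde} with the drift replaced on $J_i$ by
\[
\tilde f\bigl(Y(t),Y(t-r_1),\dots,Y(t-r_k);\bar Y_{ih}\bigr).
\]
Along any path, the two drifts differ by at most $C(Mh^{1/4})^\beta\le CM^{-\beta}$ until the bound in \eqref{good} first fails. Apply Girsanov's theorem and Pinsker's inequality to the laws stopped at that time. This shows that the laws of $X$ and $Y$ on $[0,T]$ are within $CM^{-\beta}$ in total variation.

It is therefore enough to simulate $Y|_S$. The drift of $Y$ is bounded by $CM$, so there is $C_2$ with
\begin{equation}\label{goodY}
\P_x\bigl([Y]_{[-r,T]}>C_2M\bigr)\le Cm^{-2}.
\end{equation}

\emph{Step 2: one transition.} Given its path on $[-r,ih]$, the process $Y$ is a Markov diffusion on $J_i$. Consider its transition from a point $w$ over an interval $[s,s+l]\subset[ih,(i+1)h]$. Put
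\[
\bar v=(\bar Y(ih-r_j))_{j\le k},\qquad\sigma=a(w,\bar v)^{1/2},\qquad y(u)=(Y(s+lu-r_j))_{j\le k}.
\]
Let $\Pi$ denote the projection onto the centered ball of radius $M^{-1/2}$, and define
\begin{align*}
A(z,v)&=\sigma^{-1}a\bigl(w+\Pi(\sqrt l\sigma z),\ \bar v+\Pi(v-\bar v)\bigr)\sigma^{-1},\\
b(z,v)&=\sqrt l\,\sigma^{-1}\tilde f\bigl(w+\sqrt l\sigma z,v;\bar Y_{ih}\bigr).
\end{align*}
These functions are determined by $l$, $w$ and the earlier grid values. Uniform continuity of $a$ shows that $\sup|A-I|\to0$ as $m\to\infty$, uniformly in these data. No rate is needed here. The H\"older constant of $A$ in $z$ is at most $CM^{-4\beta}$, and $|b|\le CM^{-3}$. So for large $m$ we can apply Lemma~\ref{lem:step} with $\theta=M^{-\beta}$, with $N=32/\beta$, and with $\varepsilon/(8k)$ in place of $\varepsilon$. Its error is $m^{-2}$.

Suppose that $[Y]_{[-r,ih]}\le C_2M$. Then $|y(u)-\bar v|\le C/M$, so the second projection has no effect along $y$. Hence $\sigma^{-1}(Y(s+lu)-w)/\sqrt l$ has the same law as the process $\xi$ of Lemma~\ref{lem:step}, up to the time when $|Y-w|$ reaches $M^{-1/2}$. Since $l\le M^{-8}$, that level is reached with probability at most $Ce^{-cM^7}$.

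We have thus simulated the transition with error at most $2m^{-2}$. Besides $w$ and the grid values, the simulation reads $Y$ only at the times
\begin{equation}\label{queries}
s+lu-r_j,\qquad u\in Q,\ 1\le j\le k.
\end{equation}
These times lie in $[-r,ih)$ and do not depend on the path. The simulation is defined, though possibly inaccurate, for arbitrary input values.

\emph{Step 3: the procedure.} We first construct a finite random set $S^*$ of times, going backward. Start with $S^*=S\cup\Gamma$ and visit the cells from last to first. The points of the current set $S^*\cap J_i$ cut $J_i$ into intervals. Attach to each interval a fresh copy of the random element $\omega$ of Lemma~\ref{lem:step}, and add the times \eqref{queries} to $S^*$.

Next read $x$ on $S^*\cap[-r,0]$. Finally go forward through $S^*\cap(0,T]$ and generate each value by Step~2. All inputs needed for a value are available when its turn comes. The output consists of the values on $S$.

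Each point of $S^*\cap(0,T]$ is the right end of one interval, and it causes at most $k|Q|$ new points to be added. In the order of construction these bounds are independent and identically distributed, with mean at most $\varepsilon/8$ and finite variance. Since $|S\cup\Gamma|\le m+C\sqrt m$, comparison with a subcritical branching process gives $\E|S^*|\le3m$.

By Chebyshev's inequality, the sum of $2m$ copies of $k|Q|$ exceeds $\varepsilon m/2$ with probability at most $C_\varepsilon/m$. Outside this event the construction ends after fewer than $2m$ intervals, and
\[
|S^*\cap[-r,0]|\le C\sqrt m+\varepsilon m/2\le\varepsilon m.
\]
If $|S^*\cap[-r,0]|>\varepsilon m$, we output zero instead. The result is a procedure of size $\varepsilon m$, and this modification costs at most $C_\varepsilon/m$. The construction is measurable in $S$.

\emph{Step 4: accuracy.} For $0\le i\le T/h$ consider the following experiment. Construct $S^*$ as above. Take the values on $S^*\cap[-r,ih]$ from a true solution $Y$, independent of all auxiliary randomness, and generate the later values by Step~2. For $i=0$ this is the unmodified procedure. For $i=T/h$ the output is $Y|_S$.

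To compare experiments $i$ and $i+1$, condition on the path of $Y$ on $[-r,ih]$ and on the randomness attached to the cells after $J_i$. This determines $S^*\cap J_i$. The two outputs are then the same function of the values on $S^*\cap J_i$, because the later cells do not use the randomness attached to $J_i$.

In experiment $i+1$ these values form a Markov chain with the true transitions. In experiment $i$ they form a Markov chain with the simulated transitions, since each interval of $J_i$ has its own copy of $\omega$, independent of the conditioning. By Step~2, the two conditional laws differ by at most $2m^{-2}|S^*\cap J_i|$ when $[Y]_{[-r,ih]}\le C_2M$.

Sum over the at most $C\sqrt m$ cells and use \eqref{goodY}. Adding the errors of Steps~1 and~3, we find that the total error is at most
\[
Cm^{-\beta/16}+C_\varepsilon m^{-1}+Cm^{-3/2}+2m^{-2}\E|S^*|\le m^{-\beta/17}
\]
for large $m$.
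\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:small}]
Let $\P^0_x$ be the law of the solution of \eqref{sdde} with $f=0$. Fix $m\ge1$ and $\eta\in(0,1/2)$.

\emph{Step 1: continuity of samples.} We claim that there is $\delta\in(0,1]$ such that
\begin{equation}\label{cont}
\TV(\P^0_x|_S,\P^0_{x'}|_S)\le\eta\qquad\text{if }\|x\|,\|x'\|\le\delta,\ S\subset[1,r+1],\ |S|\le m.
\end{equation}

We use the stability of \eqref{levi} for $b=0$; compare \cite{KKM}. Let $A$ and $A'$ satisfy the same ellipticity and H\"older bounds, and let $\sup|A-A'|\le\delta'\le1$. The increment of $A-A'$ between $w$ and $z$ is at most $C\sqrt{\delta'}|w-z|^{\beta/2}$. Hence
\[
|Z-Z'|\le C\delta'q_{C(t-s)I}(z-w),\qquad|D-D'|\le C\sqrt{\delta'}(t-s)^{\beta/4-1}q_{C(t-s)I}(z-w).
\]
Also $|\nabla_wZ|\le C(t-s)^{-1/2}q_{C(t-s)I}(z-w)$. Comparing the series term by term gives
\begin{equation}\label{stab}
\int|\mathsf p(s,w;t,z)-\mathsf p'(s,w';t,z)|\,dz\le C\sqrt{\delta'}+C|w-w'|(t-s)^{-1/2}.
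\end{equation}

Divide $[0,r+1]$ into finitely many blocks of equal length at most $r_1\wedge1$. Let $\eta'>0$. Suppose that two solutions agree at the beginning of a block. Add to $S$ a uniform grid of $L$ points in the block, including its right end. If the two pasts are close enough in the supremum norm, then by \eqref{stab} and the uniform continuity of $a$ we can couple the solutions to agree at these at most $m+L$ times with probability $1-\eta'$. How close the pasts must be depends only on $m$, $L$ and $\eta'$. If $L$ is large enough in terms of $\eta'$, Kolmogorov's criterion shows that the coupled paths are also within $\eta'$ on the whole block, outside a further event of probability $\eta'$.

On the first block the starting points differ by at most $2\delta$. Its interior contains no point of $S$, so by \eqref{stab} this costs only an extra $C\delta\sqrt L$. Choosing the tolerances successively, from the last block back to the first, we obtain \eqref{cont}.

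\emph{Step 2: removing the drift.} Let $\|x\|\le\delta$. Under $\P^0_x$, with probability at least $1-\eta/2$, the path stays until time $r+1$ in a ball whose radius depends only on $\eta$. The drift $f$ is bounded there. By Girsanov's theorem there is $\rho_1>0$, independent of $x$, such that the measure $\P^0_x\wedge(\P_x/\rho_1)$ on paths up to time $r+1$ has mass at least $1-\eta$. Let $\nu'_x$ be the law of $X_{r+1}$ under the normalization of this measure. Then
\[
P^{r+1}(x,\cdot)\ge\tfrac12\rho_1\nu'_x,\qquad\nu'_x(GV^2)\le K_0:=2\sup_{\|x'\|\le1}\E^0_{x'}\bigl[G(X_{r+1})V(X_{r+1})^2\bigr]<\infty.
\]
The constant $K_0$ does not depend on $m$ or $\eta$. By \eqref{cont}, $\TV(\nu'_x|_S,\nu'_{x'}|_S)\le3\eta$ whenever $\|x\|,\|x'\|\le\delta$ and $|S|\le m$.

\emph{Step 3: reaching a neighborhood of zero.} Let $x$ lie in a sublevel set of $V$, so that $|x(0)|$ is bounded. Put $\psi(t)=(1-t)^+x(0)$, and consider the event that $|X-\psi|<\delta$ on $[0,r+1]$.

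Replace the drift by $\dot\psi-L(X-\psi)$. Then $X(t)-\psi(t)=\int_0^te^{-L(t-s)}\,d\mathcal M(s)$, where $\mathcal M$ is the martingale part of $X$. Integration by parts bounds this by $CL^{-1/4}[\mathcal M]_{[0,r+1]}$. So for large $L$ the event has probability at least $1/2$ under the new drift. As long as $|X-\psi|<\delta$, the change of drift is bounded uniformly in $x$. Girsanov's theorem and the Cauchy--Schwarz inequality therefore give
\[
\P_x(\|X_{r+1}\|\le\delta)\ge\rho_2>0
\]
uniformly on the sublevel set.

The kernel $\nu_x=\E_x[\nu'_{X_{r+1}}\mid\|X_{r+1}\|\le\delta]$ now has the required properties, with $\rho=\rho_1\rho_2/2$ and with $3\eta$ in place of $\eta$.
\end{proof}

\end{document}
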